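\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\per}{per}

\title[Spherical Sets Avoiding a Single Distance]{The DeCorte-Pikhurko Conjecture for \\
Spherical Sets Avoiding a Single Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeCorte and Pikhurko conjectured that, for every angle $\theta \geq 2\pi/5$, a largest subset of the
two-sphere with no two points at distance $\theta$ consists of one or two caps. We show that this
conjecture is false: for $72^\circ \leq \theta \leq 73^\circ$, three truncated caps have larger measure.
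On the other hand, we prove it for all $\theta \geq 5\pi/6$. In this range, L\'evy's isodiametric
inequality therefore remains true if a single distance is forbidden. For the proof, we pass to a
variational principle with finitely many sign constraints. Its Euler-Lagrange inequalities force the
components of a maximizer to be convex. Their total area is then bounded by a flux of the
measure-preserving flow along the forbidden circles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A subset of the unit sphere $S^2$ is said to {\em{avoid}} the angle $\theta \in (0,\pi)$ if no two of
its points have geodesic distance $\theta$. Denoting the normalized area measure by $\sigma$, the basic
problem is to determine the {\em{independence ratio}}
\[ I(\theta) := \sup \big\{ \sigma(A) \:\big|\: A \subset S^2 \text{ is measurable and avoids } \theta \big\} \:. \]
In the present paper, we disprove a conjectured formula for this function, and we establish the formula
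on an explicit interval. This introduction explains the results and the ideas of the proofs, leaving
the technical points to the later sections.

For $\theta=\pi/2$, the problem goes back to Witsenhausen~\cite{witsenhausen}. Kalai's double cap
conjecture~\cite[Conjecture~2.8]{kalai} states that two opposite caps of radius $\pi/4$ are optimal.
After a series of upper bounds (see~\cite{dp, bkov, cdmvz}), it was recently proved by Ibiapina, Gomes,
Pio, Belo and Ferreira~\cite{igpbf}. For other angles, DeCorte and Pikhurko proposed the following
extremal sets in the last section of~\cite{dp}:
\begin{itemize}[leftmargin=2em]
\item For $2\pi/3 \leq \theta < \pi$, one open cap of radius $\theta/2$.
\item For $\pi/2 \leq \theta \leq 2\pi/3$, this cap together with the opposite cap of radius $\pi-3\theta/2$.
\item For $2\pi/5 \leq \theta \leq \pi/2$, two caps of radius $\theta/2$, of total measure $1-\cos(\theta/2)$.
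\end{itemize}
They conjectured that these sets realize $I(\theta)$ for all $\theta \geq 2\pi/5$. The first case is of
particular interest. L\'evy's isodiametric inequality~\cite{levy} says that the cap is optimal if
{\em{all}} distances $\geq \theta$ are forbidden, and the conjecture asserts that it suffices to forbid
the one distance $\theta$. The upper bounds coming from linear and semidefinite programming
(see~\cite{bnov, bkov}) have not led to exact values. For example, at $\theta=5\pi/6$ the bound
of~\cite{bnov} is $0.464\ldots$, whereas the cap has measure $0.370\ldots$. We know of no published
determination of $I(\theta)$ for an angle $\theta \in (0,\pi)$ other than $\pi/2$.

Our first result shows that the conjecture is false as stated.
\begin{Thm} \label{thmfalse}
For $72^\circ \leq \theta \leq 73^\circ$,
\[ I(\theta) > 0.197 > 1-\cos \frac{\theta}{2} \:. \]
\end{Thm} \noindent
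Our second result proves the strengthened isodiametric inequality on half of the interval for which it
was conjectured.
\begin{Thm} \label{thmcap}
For $5\pi/6 \leq \theta < \pi$,
\[ I(\theta) = \frac{1}{2} \Big( 1-\cos \frac{\theta}{2} \Big) \:. \]
\end{Thm} \noindent
We point out that we do not obtain the range $2\pi/3 \leq \theta < 5\pi/6$. Nor do we determine
$I(\theta)$ in the range of Theorem~\ref{thmfalse}.

The difficulty in Theorem~\ref{thmcap} is that a set avoiding one distance may be scattered over the
whole sphere, so that the usual symmetrizations do not preserve the constraint. Instead of symmetrizing,
we analyze a maximizer $A$ of an approximating variational principle. Setting $\vr=\pi-\theta$, the
constraint means that $A$ misses every circle of radius $\vr$ with center in $-A$. Each boundary point
of $A$ is held in place by such a circle, whose center we call its {\em{partner}}. One can enlarge $A$
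near a boundary point at the price of shrinking $-A$ near the partner. Since this cannot increase the
measure, the map from boundary points to partners does not decrease length. Equivalently, the curvature
of $\partial A$ satisfies a positive lower bound. In particular, the components of $A$ are convex.

These local conditions say nothing about the number of components. The global information comes from
pairs $(y,m)$ of points at distance $\vr$. The events $y \in A$ and $m \in -A$ exclude each other, so
that neither of them occurs with probability $1-2\sigma(A)$. Rotating $m$ around $y$ defines a
measure-preserving flow on the pairs. We start this flow with $m$ at a partner of a component $K$, and
we stop it when the circle around $m$ no longer meets $K$. The resulting flow tubes are disjoint, and
neither event occurs in them. We show that the tubes belonging to $K$ have probability at least
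$\lambda\, \sigma(K)$, with a constant $\lambda$ which is attained by the cap. This gives the sharp
inequality
\[ \lambda\, \sigma(A) \leq 1-2\sigma(A) \:. \]

The variational principle is introduced and analyzed in Section~\ref{secvar}. In Section~\ref{secflow}
we construct the flow tubes, and in Section~\ref{seccomp} we estimate their measure and prove
Theorem~\ref{thmcap}. A computation for annuli is deferred to Appendix~\ref{appann}.
Section~\ref{secex}, which can be read independently, contains the example proving
Theorem~\ref{thmfalse}.

\section{A Variational Principle with Sign Constraints} \label{secvar}
We begin by fixing the notation. We denote the geodesic distance by $d$, the area by
$|\,.\,|=4\pi\sigma$, the length element of a curve by $ds$, and the open disc of radius $r$ around $m$
by $D(m,r)$. Curvature always means geodesic curvature; for the boundary of $D(m,r)$ it equals $\cot r$.
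In Sections~\ref{secvar} and~\ref{secflow} we only assume that $2\pi/3 < \theta < \pi$. We set
\[ \vr = \pi-\theta \:, \qquad \alpha = \frac{\theta}{2} \:, \qquad \tau = \tan \frac{\vr}{2} = \cot \alpha \:,
\qquad C(m) = \partial D(m,\vr) \:. \]
Thus $C(m)$ consists of the points at distance $\theta$ from $-m$. Our assumption implies that
$\vr<\alpha$, $\alpha+2\vr<\pi$ and $\tau < \cot \vr < 1/\tau$. Moreover,
\begin{equation} \label{taurel}
\cos \vr + \tau \sin \vr = 1 = \frac{1}{\tau}\, \sin \vr - \cos \vr \:.
\end{equation}

\subsection{Existence of Maximizers}
For right angles, Mudgal~\cite{mudgal} reduced the problem to finite unions of convex sets and obtained
maximizers from the Blaschke selection theorem. We make a similar reduction. However, passing to convex
hulls is not allowed in our setting, so that we need to work with general compact sets.

\begin{Def}
A family $(X_1, \ldots, X_N)$ of compact, possibly empty subsets of $S^2$ is {\bf{admissible}} if for
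all $i,j$, either $d \leq \theta$ on $X_i \times X_j$ or $d \geq \theta$ on $X_i \times X_j$. We refer
to the valid alternative as the {\bf{sign}} of $(i,j)$; for $i=j$ it is always the first one.
The supremum of $\sigma(X_1 \cup \cdots \cup X_N)$ over all admissible families is denoted by $a_N$.
\end{Def}

\begin{Lemma} \label{lemmaexist}
We have $I(\theta) \leq \sup_N a_N$. Each $a_N$ is attained by a family of pairwise disjoint sets
$X_i$, each of which is the closure of its interior and has a boundary of measure zero.
\end{Lemma}
\begin{proof}
By inner regularity, it suffices to consider compact sets in the definition of $I(\theta)$. A compact
set which avoids $\theta$ also avoids a neighborhood of $\theta$. Writing it as a finite union of
compact sets of small diameter gives an admissible family. This proves the first claim.

Admissibility is preserved under Hausdorff limits, and the measure of compact sets is upper
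semi-continuous. Hence $a_N$ is attained. Keeping the signs fixed, Zorn's lemma allows us to assume that
the maximizer is also maximal with respect to inclusion. Then $X_i$ contains every point which satisfies
the prescribed inequalities with respect to all the $X_j$. The complement of $X_i$ is therefore a union
of open discs of radius $\vr$ or $\theta$. Consequently, no point of $\partial X_i$ is a density point
of $X_i$, so that $|\partial X_i|=0$. We may thus replace each $X_i$ by the closure of its interior.

Now suppose that $X_i$ and $X_j$ have a common point $x$. A non-empty $X_l$ is not contained in the
circle of radius $\theta$ around $x$. Hence the signs of $(i,l)$ and $(j,l)$ agree, and we may replace
$X_i$ and $X_j$ by their union and the empty set. After finitely many steps, the sets are disjoint.
\end{proof}

From now on, we fix such a maximizer and let $A$ be the interior of $X_1 \cup \cdots \cup X_N$.Then $\overline{A} = X_1 \cup \cdots \cup X_N$ and $\sigma(A)=a_N$. Since $A$ is open, the sign
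constraints imply that
\begin{equation} \label{free}
C(m) \cap A = \varnothing \qquad \text{for all } m \in -\overline{A} \:.
\end{equation}

\subsection{The Euler-Lagrange Inequalities}
\begin{Def}
Let $x \in \partial A \cap X_i$. A {\bf{partner}} of $x$ is a point $m \in -\overline{A}$ with
$x \in C(m)$. It is called {\bf{outer}} if $X_i \cap D(m,\vr)=\varnothing$ and {\bf{inner}} if
$X_i \subset \overline{D(m,\vr)}$. We say that $A$ is {\bf{touched at $x$ with curvature}} $\kappa>0$
if there are an open disc $\Delta$ with boundary curvature $\kappa$ and a neighborhood $U$ of $x$ such
that $x \in \partial \Delta$ and $\Delta \cap U \subset A$.
\end{Def} \noindent
By admissibility, every partner is either outer or inner.

\begin{Prp} \label{prpEL}
Every $x \in \partial A$ has a partner. If $A$ is touched at $x$ with curvature $\kappa$, then
$\kappa \geq \tau$. If in addition $x$ has no outer partner, then $\kappa \geq 1/\tau$.
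\end{Prp}
\begin{proof}
Let $x \in \partial A \cap X_i$. Every neighborhood of $x$ meets the complement of $\overline{A}$ in a
set of positive measure. If $x$ had no partner, we could add a small closed disc around $x$ to $X_i$, in
contradiction to maximality.

Assume that $A$ is touched at $x$ with curvature $\kappa$. The existence of an inner partner implies
that $\kappa \geq \cot \vr > \tau$. Therefore, it remains to rule out the following two cases, for which
we introduce parameters $\kappa_1$, $\kappa_2$ and $\epsilon$:
\begin{itemize}[leftmargin=2.5em]
\item[(a)] All partners are outer and $\kappa<\tau$. We set $\kappa_1=0$, $\kappa_2=\tau$ and $\epsilon=1$.
\item[(b)] All partners are inner and $\kappa<1/\tau$. We set $\kappa_1=\cot \vr$, $\kappa_2=1/\tau$ and
$\epsilon=-1$.
\end{itemize}
Increasing $\kappa$ slightly, we arrange that $\kappa_1<\kappa<\kappa_2$ and
$(\overline{\Delta} \cap U) \setminus \{x\} \subset A$. We choose $u,v \in \partial \Delta$ close to
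$x$, one on each side. For $t \in [\kappa_1,\kappa_2]$, let $\gamma_t$ be the short circular arc of
curvature $t$ from $u$ to $v$ which lies on the side of $x$. The open region $L$ between
$\gamma_{\kappa_1}$ and $\gamma_{\kappa_2}$ is foliated by these arcs. Moreover, $x \in L$ and
$\gamma_{\kappa_1} \subset A \cap X_i$, end points included.

We add $\overline{L}$ to $X_i$. In exchange, we remove from each $X_j$ those points $y$ for which a pair
$(z,y)$ with $z \in \overline{L}$ violates the sign of $(i,j)$. The set $R$ of removed points is
relatively open in $\overline{A}$, and the new family is admissible. If $L$ is sufficiently small, then
$R \cap \overline{L} = \varnothing$. Moreover, by compactness only the sign ``$\leq$'' can be violated in
case~(a), and only the sign ``$\geq$'' in case~(b).

Let $y \in R$ and $m=-y$. In case~(a) we denote the disc $D(m,\vr)$ by $W$, and in case~(b) its open
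exterior. Then $W$ meets $L$. On the other hand, the sign constraint and~\eqref{free} show that
$\overline{W}$ misses $\gamma_{\kappa_1}$. Hence the smallest $t$ for which $\gamma_t$ meets
$\overline{W}$ lies in $(\kappa_1,\kappa_2)$, and this arc is tangential to $C(m)$ at a point $z \in L$.
Again by~\eqref{free}, $z \notin A$. Denoting the unit normal of the foliation in the direction of
increasing $t$ by $n$, we conclude that
\[ -R \subset \Phi(L \setminus A) \qquad \text{with} \qquad \Phi(z) := z \cos \vr + \epsilon\, n(z) \sin \vr \:. \]
Let $T$ be the unit tangent of $\gamma_t$ at $z$. The differential of $\Phi$ maps $T$ to
$(\cos \vr + \epsilon t \sin \vr)\, T$. Up to a multiple of $T$, it maps $n$ to the unit vector
$n \cos \vr - \epsilon z \sin \vr$. Thus the Jacobian is $|\cos \vr + \epsilon t \sin \vr|$, which
by~\eqref{taurel} is smaller than one. Since $|L \setminus A|>0$, it follows that
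$|R| < |L \setminus A| = |L \setminus \overline{A}|$. Hence the new family has larger measure, a
contradiction.
\end{proof}

\subsection{Convexity of the Components}
\begin{Corollary} \label{corconvex}
Every connected component $K$ of $A$ is convex. For each $x \in \partial K$ and each supporting great
circle at $x$, the set $K$ lies in a disc of radius $\alpha$ tangential to this great circle at $x$.
\end{Corollary}
\begin{proof}
The open set $K$ lies in one of the $X_i$, so that any two points $x,z \in K$ have distance less than
$2\alpha$. For $x \neq z$, we define their {\em{spindle}} as the union of the short circular arcs from
$x$ to $z$ of curvature in $[0,\tau)$, on both sides of the geodesic segment $[x,z]$. If
$[x,z] \subset K$, then the spindle lies in $K$. Otherwise, the first arc meeting $\partial K$ would
touch $A$ with curvature smaller than $\tau$.

The set of pairs $(x,z) \in K \times K$ with $[x,z] \subset K$ is open and contains the diagonal. It is
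also closed, because every interior point of a limiting segment eventually lies in the spindles of the
approximating pairs. Hence $K$ is convex.

Finally, let $x \in \partial K$ and $z \in K$, and set $l=d(x,z)$. By approximation, the spindle of $x$
and $z$ lies in $\overline{K}$. Its half angle at $x$ has sine $\tau \tan(l/2)$. Therefore, the angle
$\beta$ between $[x,z]$ and a supporting great circle satisfies $\sin \beta \geq \tau \tan(l/2)$. For
the center $o$ of the tangential disc of radius $\alpha$, we obtain
\[ \cos d(z,o) = \cos l \cos \alpha + \sin l \sin \alpha \sin \beta \geq \cos \alpha \:. \qedhere \]
\end{proof}
We note that $A$ may have countably many components. This will cause no difficulties.

\section{The Flow Along the Forbidden Circles} \label{secflow}
In this section we turn the Euler-Lagrange inequalities into a global estimate. We use the area formula
for mappings which are differentiable at every point of a measurable set
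(see~\cite[3.1.8 and~3.2.5]{federer}).

\subsection{The Partner Curves}
Let $K$ be a component of $A$. Its {\em{band}} is the open set
\[ N_K := \big\{ m \in S^2 \:\big|\: C(m) \cap K \neq \varnothing \big\} \:. \]
According to~\eqref{free}, the bands do not meet $-\overline{A}$.

Since $K$ is convex, its outer unit normal $\nu$ is differentiable at almost every $x \in \partial K$.
Denoting the curvature at such a point by $k(x)$, the set $A$ is touched at $x$ with every curvature
larger than $k(x)$. Moreover, the partners of $x$ lie on the normal geodesic. We let $E^+$ be the set of
those points of differentiability which have an outer partner, and $E^-$ the set of the remaining ones.
Proposition~\ref{prpEL} yields
\begin{equation} \label{kbound}
k \geq \tau \quad \text{on } E^+ \:, \qquad\qquad k \geq \frac{1}{\tau} \quad \text{on } E^- \:.
\end{equation}
We select a partner by
\[ P(x) := x \cos \vr \pm \nu(x) \sin \vr \qquad \text{for } x \in E^\pm \:. \]
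By~\eqref{taurel} and~\eqref{kbound}, its derivative with respect to arc length has the norm
\[ |P'| = |\cos \vr \pm k \sin \vr| \geq 1 \:. \]

The set $E^+$ is mapped injectively to the boundary of the parallel set
$K_\vr := \{ d(\,.\,,K) < \vr \}$. The set $E^-$ is mapped to the boundary of the convex set
$\bigcap_{z \in K} \overline{D(z,\vr)} \subset K_\vr$. Here $P(x)$ determines $x$, unless it is one of
the countably many corners of this convex set. Since $P' \neq 0$, the preimage of the corners is
countable, and we discard it. Then $P$ is injective. Setting $\Gamma_K := P(E^+ \cup E^-)$, we obtain
\begin{equation} \label{expand}
\int_{\Gamma_K} g\: ds \geq \int_{\partial K} g\big(P(x)\big)\: ds \qquad \text{for all measurable } g \geq 0 \:.
\end{equation}
We endow $\Gamma_K$ with the unit normal $n_K$ which at $P(x)$ points towards $x$ if $x \in E^+$, and
away from $x$ if $x \in E^-$.

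\begin{Lemma} \label{lemmaties}
For different components $K$ and $K'$, the set of points $m \in \Gamma_K \cap \Gamma_{K'}$ with
$n_K(m) \neq -n_{K'}(m)$ has length zero.
\end{Lemma}
\begin{proof}
Two rectifiable curves have the same tangent at almost every common point. Therefore, it suffices to
consider points $m$ with $n_K(m)=n_{K'}(m)$. Let $x \in \partial K$ and $x' \in \partial K'$ be the
corresponding boundary points. If $m$ is a partner of the same type for both, then $x=x'$, and the outer
normals agree there. This is impossible because $K$ and $K'$ are disjoint.

Thus we may assume that $m$ is an outer partner of $x$ and an inner partner of $x'$. By
Corollary~\ref{corconvex}, all outer partners in $\Gamma_K$ lie in the closed disc of radius
$\alpha+\vr$ which has the inner normal $n_K(m)$ at $m$. All inner partners in $\Gamma_{K'}$ lie in
$\overline{D(x',\vr)}$, which has the opposite inner normal at $m$. Since $\alpha+2\vr<\pi$, these two
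discs have only the point $m$ in common. Hence this situation occurs for at most one point.
\end{proof}

\subsection{The Flux Inequality}
Consider the flow on the unit tangent bundle of $S^2$ in which a point $m$ moves with unit speed along a
circle of radius $\vr$ whose center $y$ lies to its left. A unit tangent vector can be identified with
the pair $(y,m)$. The flow rotates $m$ around $y$. It thus preserves the rotation-invariant measure,
which we normalize as the product of area and angle, with total mass $8\pi^2$.

Let $N \subset S^2$ be open, let $m \notin N$, and let $n$ be a unit vector at $m$. We parametrize the
directions on the side of $n$ by their angle $\psi \in (0,\pi)$ with the line perpendicular to $n$. Let
$\ell(\psi) \geq 0$ be the largest number such that the orbit starting in direction $\psi$ lies in $N$
for all times in $(0,\ell(\psi))$. We define the {\em{weighted exit length}} by
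\begin{equation} \label{Mdef}
M(N,m) := \frac{1}{2\pi} \int_0^\pi \ell(\psi)\, \sin \psi\: d\psi \:.
\end{equation}
It is clearly monotone in $N$. If $m$ runs through a curve with normal $n$, then the flux of the
invariant measure through this curve has the density $\sin \psi\, d\psi\, ds$. Hence the orbit segments
sweep out the measure $2\pi \int M\, ds$, counted with multiplicity. This is the analog of Santal\'o's
formula for the geodesic flow (see~\cite{santalo}). Working with the normal $n_K$, we set
\[ J(K) := \int_{\Gamma_K} M(N_K,m)\: ds \:. \]

\begin{Prp} \label{prpflux}
Summing over all components of $A$,
\[ \sum_K J(K) \leq 4\pi - 2\,|A| \:. \]
\end{Prp}
\begin{proof}
The open orbit segments entering the definition of $J(K)$ run inside the band $N_K$. Their starting
points lie in $-\overline{A}$ and hence outside all bands. Two such segments can therefore overlap in the
unit tangent bundle only if they have the same starting point and the same initial direction. By
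Lemma~\ref{lemmaties}, this happens only for a set of starting points of length zero. We conclude that
the union of all segments has measure $2\pi \sum_K J(K)$.

Let $(y,m)$ lie on a segment with starting point $m_0$. Then $m \notin -A$, because $m$ lies in a band.
Moreover, $y \in C(m_0)$, so that $y \notin A$ by~\eqref{free}. The sets $\{y \in A\}$ and
$\{m \in -A\}$ are disjoint, again by~\eqref{free}, and each of them has measure $2\pi |A|$.
Hence $2\pi \sum_K J(K) \leq 8\pi^2 - 4\pi |A|$.
\end{proof}

\section{The Contribution of a Single Component} \label{seccomp}
We now assume that $\theta \geq 5\pi/6$, i.e.\ $\vr \leq \pi/6$. We set
\begin{equation} \label{lambdadef}
\xi := \sin \frac{\vr}{2} = \cos \alpha \leq \sin \frac{\pi}{12} \qquad \text{and} \qquad
\lambda := \frac{2\xi}{1-\xi} < \frac{7}{10} \:.
\end{equation}
Our goal is to show that $J(K) \geq \lambda |K|$ for every component $K$. We call $K$ {\em{small}} if it
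is contained in a closed disc of radius $\vr$, and {\em{large}} otherwise.

\subsection{Large Components}
We need the following classical facts on a convex set $K$ in a hemisphere (see~\cite{santalo}). Writing
$|K|=2\pi c$ and denoting the perimeter by $\per K = 2\pi p$, the isoperimetric inequality reads
$c \leq 1-\sqrt{1-p^2}$. Steiner's formulas can be written as
\begin{equation} \label{steiner}
\begin{split}
|K_\vr|-|K| &= 2\pi \sin \vr\: \big( p + \tau (1-c) \big) \\
\per K_\vr - \per K &= 2\pi \sin \vr\: \big( 1-c-\tau p \big) \:.
\end{split}
\end{equation}
Finally, a closed curve of length $L<2\pi$ lies in a closed disc of radius $L/4$ (take as the center
the midpoint of two points which bisect the curve).

\begin{Lemma} \label{lemmalarge}
If $K$ is large, then $J(K) \geq \lambda |K|$.
\end{Lemma}
\begin{proof}
A large component has no inner partners. Moreover, by connectedness, its band is the whole parallel set
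$K_\vr$. Thus $\Gamma_K \subset \partial K_\vr$. We consider $M(K_\vr,m)$ on all of the $C^1$-curve
$\partial K_\vr$, always with the inner normal.

If $y \notin \overline{K}$, then by Corollary~\ref{corconvex} there is a disc $D(o,\alpha) \supset K$
which does not contain $y$. Hence $C(y)$ is not contained in $D(o,\alpha+\vr) \supset K_\vr$. Thus, up to
a null set, the orbit segments starting on $\partial K_\vr$ cover all pairs $(y,m)$ with $m \in K_\vr$
and $y \notin \overline{K}$. It follows that
\[ \int_{\partial K_\vr} M(K_\vr,m)\: ds \geq |K_\vr|-|K| \:. \]
For $K=D(o,\alpha)$, the orbits staying in $K_\vr$ are precisely those with $y \in K$, so that equality
holds. Using rotational symmetry and $\alpha+\vr=\pi-\alpha$, we find that the weighted exit length of a
disc of radius $\alpha+\vr$ equals
\[ \frac{\cos \alpha - \cos(\alpha+\vr)}{\sin(\alpha+\vr)} = 2\tau \:. \]
In general, at each of its boundary points the set $K_\vr$ is contained in a tangential disc of this
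radius. Hence $M(K_\vr,m) \leq 2\tau$. Moreover, by~\eqref{expand} the set $\Gamma_K$ has length at least
$\per K$. Combining these facts with~\eqref{steiner}, we obtain
\[ J(K) \geq |K_\vr|-|K| - 2\tau\, \big( \per K_\vr - \per K \big)
= 2\pi \sin \vr\: \big( (1+2\tau^2)\, p - \tau(1-c) \big) \:. \]

We introduce the constant
\[ b := \frac{\lambda}{\sin \vr} - \tau = \frac{1}{\sqrt{1-\xi^2}}\: \Big( 1 + \frac{\xi^2}{1-\xi} \Big) \:. \]
Using that $\xi \leq 1/3$ and $\sqrt{1-\xi^2} \leq 1-\xi^2/2$, one sees that
\begin{equation} \label{bbound}
0 < b \leq \frac{1+\xi^2}{1-\xi^2} = 1+2\tau^2 \:.
\end{equation}
Writing $p=\sin r$ with $r \in [0,\pi/2]$, the isoperimetric inequality gives
\[ \frac{J(K)-\lambda |K|}{2\pi \sin \vr} \geq F(r) := (1+2\tau^2) \sin r - \tau - b\,(1-\cos r) \:. \]
Since $K$ is large, $\per K \geq 4\vr$. Since $K$ is convex and lies in a disc of radius $\alpha$, we
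also know that $p \leq \sin \alpha$. Thus $r \in [r_0,\alpha]$, where $\sin r_0 = 2\vr/\pi \leq 1/3$. The
function $F$ is concave, and substituting $\cos \alpha=\xi$ shows that $F(\alpha)=0$. At the other end
point, we use~\eqref{bbound} together with $\tan(r_0/2) \leq 3-2\sqrt{2} < 0.18$ and $\tau < 0.52\,\vr$
to obtain
\[ F(r_0) \geq \sin r_0\: \Big( 1-\tan \frac{r_0}{2} \Big) - \tau
> \Big( \frac{2}{\pi} \cdot 0.82 - 0.52 \Big)\, \vr > 0 \:. \]
Hence $F(r) \geq 0$, as claimed.
\end{proof}

\subsection{Small Components}
For $0<r\leq \vr$, the band of the disc $D(o,r)$ is the annulus
\[ Z_r := \big\{ m \:\big|\: \vr-r < d(m,o) < \vr+r \big\} \:. \]
We denote its weighted exit lengths on the outer and inner boundary circles by $M^+(r)$ and $M^-(r)$,
respectively, with normals pointing into the annulus. The following estimates are proved in
Appendix~\ref{appann}.

\begin{Lemma} \label{lemmaann}
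For $0<r \leq \vr$, respectively $0<r<\vr$,
\[ M^+(r) \geq \lambda \sin r \qquad \text{and} \qquad
M^-(r) \geq \lambda\, \Big( \sin r - \frac{1-\cos r}{\tau} \Big) \:. \]
\end{Lemma}

\begin{Lemma} \label{lemmasmall}
If $K$ is small, then $J(K) \geq \lambda |K|$.
\end{Lemma}
\begin{proof}
For $x \in \partial K$, let $r(x) \in [0,\vr]$ be the radius of the largest open disc in $K$ which has
$x$ on its boundary. Joining each point of $K$ to a nearest boundary point, one sees that $K$ is covered
by the inner normal segments of lengths $r(x)$. On each set $\{r \geq \delta\}$ with $\delta>0$, the
normal is Lipschitz continuous. At depth $t \leq r(x)$, the Jacobian of the normal exponential map is
$\cos t - k \sin t \geq 0$. Therefore,
\begin{equation} \label{areaK}
|K| \leq \int_{\partial K} \big( \sin r - k\,(1-\cos r) \big)\: ds \:.
\end{equation}

Let $x \in E^\pm$ with $r(x)>0$. Note that $r(x) \leq \vr/2$ on $E^-$ in view of~\eqref{kbound}. The band
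$N_K$ contains the annulus of the inscribed disc at $x$. The partner $P(x)$ lies on the outer boundary
of this annulus if $x \in E^+$, and on the inner boundary if $x \in E^-$. In both cases, $n_K$ is the
normal pointing into the annulus. Using Lemma~\ref{lemmaann} and~\eqref{kbound}, we conclude that
\[ M\big( N_K, P(x) \big) \geq M^\pm(r) \geq \lambda\, \big( \sin r - k\,(1-\cos r) \big) \:. \]
The result follows by integrating over $\partial K$ and applying~\eqref{expand} and~\eqref{areaK}.
\end{proof}

\subsection{The Isodiametric Inequality with One Forbidden Distance}
\begin{proof}[Proof of Theorem~\ref{thmcap}]
Proposition~\ref{prpflux} and Lemmas~\ref{lemmalarge} and~\ref{lemmasmall} give
$\lambda |A| \leq 4\pi-2|A|$. In view of~\eqref{lambdadef}, this means that
\[ a_N = \sigma(A) \leq \frac{1}{2+\lambda} = \frac{1-\cos \alpha}{2} \:. \]
Since $N$ is arbitrary, Lemma~\ref{lemmaexist} yields the same bound for $I(\theta)$. It is attained by
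an open cap of radius $\alpha$.
\end{proof}

\section{Example: Three Truncated Caps} \label{secex}
We now construct the counterexample. For $\theta \geq 72^\circ$, there is no room on the sphere for a
third cap. But room can be made by cutting segments off the caps, in the same way as Croft~\cite{croft}
truncated discs in his construction of a planar set avoiding the unit distance. We give one set which
avoids all the angles in Theorem~\ref{thmfalse} simultaneously.

\subsection{Construction of the Set}
For an angle $\varphi$, we let $e(\varphi)=(\cos \varphi, \sin \varphi, 0)$. We choose the radii
$a=36^\circ$ and $b=53.5^\circ$ and set
\[ K := D\big( e(0),a \big) \cap D\big( e(30^\circ),b \big) \cap D\big( e(-30^\circ),b \big) \:. \]
Let $B$ be the union of $K$ and its images under the rotations by $\pm 120^\circ$ around the third
coordinate axis.

\begin{Lemma} \label{lemmaavoid}
The set $B$ avoids every angle in $[72^\circ,73^\circ]$.
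\end{Lemma}
\begin{proof}
Two points in the same copy of $K$ have distance less than $2a=72^\circ$. Next, $K$ lies in
$D(e(-30^\circ),b)$, whereas its image under the rotation by $120^\circ$ lies in $D(e(150^\circ),b)$.
These discs have antipodal centers, so that their points have mutual distance larger than
$180^\circ-2b=73^\circ$. The other pairs of copies are covered by symmetry.
\end{proof}

\subsection{Computation of the Measure}
\begin{proof}[Proof of Theorem~\ref{thmfalse}]
Consider the spherical triangle formed by $e(0)$, $e(30^\circ)$ and an intersection point of the two
corresponding boundary circles. Its sides are $30^\circ$, $a$ and $b$. We denote the angles at these
three vertices by $\beta_1$, $\beta_2$ and $\beta_3$, in this order. The law of cosines gives
\begin{align*}
\cos \beta_1 &= \frac{\cos b - \cos a \cos 30^\circ}{\sin a \sin 30^\circ} = -0.3600\ldots \\
\cos \beta_2 &= \frac{\cos a - \cos b \cos 30^\circ}{\sin b \sin 30^\circ} = 0.7311\ldots \\
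\cos \beta_3 &= \frac{\cos 30^\circ - \cos a \cos b}{\sin a \sin b} = 0.8144\ldots \:.
\end{align*}
In radians, it follows that
\[ 0 < \beta_1-\frac{\pi}{2} < 0.3684 \:, \qquad \beta_2 < 0.7509 \:, \qquad \beta_3 < 0.6192 \:. \]
Since $\beta_1>\pi/2$, the two segments cut off from $D(e(0),a)$ are disjoint. Hence $\partial K$
consists of two arcs of radius $a$ with central angle $2\beta_1-\pi$ and two arcs of radius $b$ with
central angle $2\beta_2$. These arcs meet in four corners with exterior angle $\beta_3$. An arc of radius
$r$ and central angle $\beta$ has total curvature $\beta \cos r$. The Gau\ss-Bonnet theorem thus yields
\[ |K| = 2\pi - 4\, \Big( \big( \beta_1-\tfrac{\pi}{2} \big) \cos a + \beta_2 \cos b + \beta_3 \Big)
> 2\pi - 4 \cdot 1.364 > 0.827 \:, \]
where we used that $\cos a<0.80902$ and $\cos b<0.59483$. By Lemma~\ref{lemmaavoid}, for
$72^\circ \leq \theta \leq 73^\circ$ we obtain
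\[ I(\theta) \geq \sigma(B) = \frac{3\,|K|}{4\pi} > 0.197 \:. \]
On the other hand, $1-\cos(\theta/2) \leq 1-\cos 36.5^\circ < 0.1962$.
\end{proof}

\appendix

\section{The Weighted Exit Length of an Annulus} \label{appann}
In this appendix we prove Lemma~\ref{lemmaann}. Along an orbit with center $y$, the distance $w=d(y,o)$
is constant. Let $\rho=d(m,o)$, and let $\psi \in [0,\pi]$ be the angle at $m$ between the directions to
$o$ and to $y$. Then
\begin{equation} \label{clairaut}
\cos w = \cos \vr \cos \rho + \sin \vr \sin \rho \cos \psi \qquad \text{and} \qquad |\dot{\rho}| = \sin \psi \:.
\end{equation}
At the starting point, $\psi$ can serve as the angle in~\eqref{Mdef}. The first equation shows that,
if the orbits are parametrized by the value of $\psi$ at a given radius $\rho$, then the measure
$\sin \rho \sin \psi\, d\psi$ on the orbits does not depend on this radius. By the second equation, the
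length element of an orbit is $d\rho/\sin \psi$.

The orbits entering $Z_r$ through the inner circle are those with $r<w<2\vr-r$; they cross the annulus
once. The orbits entering through the outer circle are those with $r<w<2\vr+r$. If $w<2\vr-r$, they cross
the annulus once. If $w>2\vr-r$, they turn around at $\rho=w-\vr$ and pass through each larger radius
twice. Let $\psi_1(\rho) \leq \psi_2(\rho)$ be the angles given by~\eqref{clairaut} for $w=r$ and
$w=2\vr-r$, respectively. Then Tonelli's theorem gives
\begin{align}
M^-(r) &= \frac{1}{2\pi \sin(\vr-r)} \int_{\vr-r}^{\vr+r} (\psi_2-\psi_1)\, \sin \rho\: d\rho \label{Mminus} \\
M^+(r) &= \frac{1}{2\pi \sin(\vr+r)} \int_{\vr-r}^{\vr+r} (2\pi-\psi_1-\psi_2)\, \sin \rho\: d\rho \:. \label{Mplus}
\end{align}
Moreover, it follows from~\eqref{clairaut} that
\begin{align}
\cos \psi_1 - \cos \psi_2 &= 2q(\rho) \qquad \text{with} \qquad q(\rho) := \frac{\sin(\vr-r)}{\sin \rho} \label{diff} \\
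\cos \psi_1 + \cos \psi_2 &= 2 \cot \vr\: \frac{\cos(\vr-r)-\cos \rho}{\sin \rho} \geq 0 \:. \label{sum}
\end{align}

We begin with the inner circle. By~\eqref{diff},
\[ \psi_2-\psi_1 \geq 2 \arcsin q \geq 2q\, \Big( 1+\frac{q^2}{6} \Big) \:. \]
We substitute this into~\eqref{Mminus}. Since the function $q^2$ is convex and $q(\vr) \leq 1$, we obtain
\[ M^-(r) \geq \frac{2r}{\pi}\, \Big( 1+\frac{q(\vr)^2}{6} \Big) \geq \frac{7}{3\pi}\: r\, q(\vr)
\geq \lambda\, q(\vr) \sin r \:. \]
Furthermore, the inequality $\cos \frac{\vr-r}{2} \cos \frac{r}{2} \geq \cos \frac{\vr}{2}$ implies that
\[ q(\vr) \geq \frac{\sin \frac{\vr-r}{2}}{\sin \frac{\vr}{2}\, \cos \frac{r}{2}}
= 1-\frac{1}{\tau}\, \tan \frac{r}{2} \:. \]
Since $\sin r \tan(r/2)=1-\cos r$, this proves the estimate for $M^-$.

For the outer circle, we infer from~\eqref{sum} that $\psi_1 \leq \pi-\psi_2$, and thus
\[ \pi-\psi_2-\psi_1 \geq \cos \psi_1 + \cos \psi_2 \:. \]
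Moreover,
\begin{align*}
\int_{\vr-r}^{\vr+r} &\big( \cos(\vr-r)-\cos \rho \big)\, d\rho = 2r \cos(\vr-r) - 2 \cos \vr \sin r \\
&\geq 2 \sin^2 r\: \Big( \sin \vr - \cos \vr\, \tan \frac{r}{2} \Big) \geq \sin^2 r\, \sin \vr \:,
\end{align*}
where in the last step we used that $2 \tan(r/2) \leq \tan \vr$. Substituting these estimates
into~\eqref{Mplus}, we find that
\[ M^+(r) \geq \sin r\: \frac{1+\pi^{-1} \cot \vr\, \sin r}{\cos r + \cot \vr\, \sin r} \:. \]
It remains to show that
\begin{equation} \label{last}
\lambda \cos r + \Big( \lambda-\frac{1}{\pi} \Big) \cot \vr\, \sin r \leq 1 \:.
\end{equation}
Using that $\xi \leq 1/3$, we have
\[ \lambda \cot \vr = \frac{1-2\xi^2}{(1-\xi) \sqrt{1-\xi^2}} \leq \frac{1-\frac{3}{2}\,\xi^2}{1-\xi} \leq \frac{5}{4} \:. \]
On the other hand, $\pi^{-1} \cot \vr \geq \sqrt{3}/\pi > 0.55$. Together with~\eqref{lambdadef}, this
shows that the left side of~\eqref{last} is at most $\frac{7}{10}(\cos r+\sin r)<1$. This completes the
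proof of Lemma~\ref{lemmaann}.

\end{document}
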